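\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{The height of watermelons with wall via Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Feierl's asymptotics for the moments of the height of watermelons with $p$ branches with wall, and of the accompanying limit law. The proof removes the logarithm from the error term and covers moments of every complex order.

The distribution function of the height is written exactly as a quotient of two Hankel determinants, in which each entry of the numerator is a Riemann sum for the corresponding entry of the denominator. No leading terms cancel in this quotient, and neither Dirichlet series nor Mellin transforms are needed.
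\end{abstract}

\maketitle

\section{Introduction}

Fisher's \emph{vicious walkers}~\cite{Fisher} are random walkers on a lattice that are forbidden to meet. We are concerned with walkers on a half-line that start from the lowest possible positions of equal parity and return there.

\begin{definition*}
A \emph{$p$-watermelon of length $2n$ with wall} is a family of $p$ pairwise vertex disjoint paths with steps $(1,\pm1)$ in the half-plane $y\ge0$, where path number $i$ leads from $(0,2i)$ to $(2n,2i)$, for $0\le i<p$. Its \emph{height} is the largest ordinate of a point on one of these paths.
\end{definition*}

For $p=1$ these objects are Dyck paths, whose average height was found by de~Bruijn, Knuth and Rice~\cite{dBKR}. Fulmek~\cite{Fulmek} obtained the average height for $p=2$, and Katori, Izumi and Kobayashi~\cite{KIK1} treated the diffusion limit of that case. For arbitrary $p$, Feierl~\cite{Feierl} determined the first two asymptotic terms of every moment, together with the limit law. The limit law was also derived for the Brownian model by Schehr, Majumdar, Comtet and Randon-Furling~\cite{SMCR} and by Kobayashi, Izumi and Katori~\cite{KIK2}; for its behaviour as $p\to\infty$ see Liechty~\cite{Liechty}. The Brownian computations yield neither the second term nor the error term for the lattice model. For these, the only proof for general $p$ that we know of is the one in~\cite{Feierl}.

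That proof starts from the reflection principle, which gives a determinant of sums of binomial coefficients. The number of leading terms that cancel in this determinant grows with $p$. The surviving terms are reached by means of Stirling's series to arbitrary order, a reciprocity relation for derivatives of theta functions, the meromorphic continuation of multidimensional Dirichlet series, Mellin inversion and a hypergeometric summation.

In this paper we reprove the results of~\cite{Feierl} using, apart from calculus and linear algebra, only the Lindstr\"om--Gessel--Viennot lemma and Poisson summation in one variable. There are three steps. First, we count paths in a strip with sine eigenvectors. Row and column operations then carry out all the cancellations exactly, and leave a determinant of Riemann sums. Second, the functions being summed are within $O(1/n)$ of $x^ae^{-x^2}$, and the same is true of their derivatives. This gives the limit law with an error that can be summed over all heights. Third, this estimate allows us to replace the height by $\lceil X\sqrt n\,\rceil-2$, where $X$ follows the limit law. Rounding up adds $\frac12$ on average, and the resulting shift by $-\frac32$ is the source of the second term of every moment.

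The first step is assembled from known ideas. The trigonometric determinant is due to Grabiner~\cite{Grabiner}. Krattenthaler, Guttmann and Viennot~\cite[Theorems~3 and~4]{KGV} used it for strips of fixed width, together with a Vandermonde-type evaluation to which our row operations are equivalent. In the Brownian setting, sine eigenfunctions and the normalisation by sending the upper wall to infinity appear in~\cite{SMCR}, and the passage to a Hankel determinant in~\cite[Proposition~2]{KIK2}. That the \emph{limiting} distribution function is a multiple Riemann sum divided by the corresponding integral was observed in~\cite[Remark~3]{Feierl}. For $p=1$, the trigonometric formula was applied to the height by Kousha~\cite{Kousha}, among others. Our contribution is to use the Riemann sum structure at finite $n$, entry by entry, and to derive the moments from the resulting uniform estimate.

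Section~\ref{sec:main} states the two theorems. Section~\ref{sec:sums} supplies two estimates in one variable. The theorems are proved in Sections~\ref{sec:moments} and~\ref{sec:law}.

We write $\N=\{1,2,\dots\}$ and
\[
\rho(t)=\min\{t,1/t\},\qquad t>0.
\]
The symbol $[t>1]$ stands for $1$ if $t>1$ and for $0$ otherwise. Constants implied by $O$-terms may depend on $p$, $s$ and the fixed integers $a,b,r,K$, but on nothing else, and in all estimates $n$ is large in terms of these parameters. Estimates for matrices are meant entrywise.

\section{Main results}\label{sec:main}

Fix $p\in\N$, and let $H_{n,p}$ be the height of a uniformly chosen $p$-watermelon of length $2n$ with wall. As in~\cite{Feierl}, put
\[
\vartheta_{2a}(u)=\sum_{k\in\Z}(-4\pi^2k^2)^ae^{-k^2\pi u},\qquad
T_p(u)=\det_{0\le i,j<p}\big(\vartheta_{2i+2j+2}(u)\big),
\]
let $M_p=2^{p^2}\prod_{i=0}^{p-1}(2i+1)!$, and define
\[
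\kappa_s^{(p)}=\frac{\pi^{s/2}}2\int_0^\infty u^{-1-s/2}
\left(1-\frac{u^{p^2+p/2}}{(-\pi)^{p^2}}\frac{T_p(u)}{M_p}\right)du,\qquad \Re s>0.
\]
With $u=\pi/t^2$ this becomes
\begin{equation}\label{eq:F}
\kappa_s^{(p)}=\int_0^\infty t^{s-1}\big(1-F(t)\big)\,dt,
\quad\text{where}\quad
F(t)=\frac{(-1)^{p^2}\pi^{p/2}}{M_p\,t^{2p^2+p}}\,T_p\Big(\frac{\pi}{t^2}\Big).
\end{equation}

\begin{theorem}\label{thm:moments}
For $s\in\N$ we have, as $n\to\infty$,
\begin{equation}\label{eq:integer}
\E H_{n,p}^s=s\kappa_s^{(p)}n^{s/2}-3\binom s2\kappa_{s-1}^{(p)}n^{(s-1)/2}-\frac32+O\big(n^{s/2-1}\big),
\end{equation}
where the second term is absent for $s=1$. More generally, $F$ is a distribution function on $(0,\infty)$ whose moments $\mu_s=\int_0^\infty t^sF'(t)\,dt$ exist for all $s\in\C$, and for every $s\in\C$
\begin{equation}\label{eq:complex}
\E H_{n,p}^s=\mu_sn^{s/2}-\frac{3s}2\mu_{s-1}n^{(s-1)/2}+O\big(n^{\Re s/2-1}\big).
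\end{equation}
\end{theorem}

Equation~\eqref{eq:integer} is \cite[Theorem~1]{Feierl}, without the additional error term $O(n^{p/2-p^2}\log n)$ that occurs there.

\begin{theorem}\label{thm:law}
Let $K\in\N$. Uniformly for all $t$ with $t\sqrt n\in\N$, we have
\[
\P\left\{\frac{H_{n,p}+2}{\sqrt n}\le t\right\}=F(t)+O\left(\frac{\rho(t)^K}{n}\right).
\]
Uniformly for all real $t>0$, the same holds with the error term $O(n^{-1/2})$.
\end{theorem}

\begin{remark}
The case $K=1$ gives the error term $O(1/(nt))$ of \cite[Theorem~2]{Feierl}. The condition $t\sqrt n\in\N$ is imposed in the proof given there, and it is needed for such a bound, because the left-hand side is a step function with steps of length $n^{-1/2}$.
\end{remark}

\begin{remark}
An extension of~\eqref{eq:integer} to $\Re s>0$ is indicated in \cite[Remark~5]{Feierl}. Since $\mu_s=s\kappa_s^{(p)}$ for $\Re s>0$, Equation~\eqref{eq:complex} confirms it for $\Re s\ge2$. For smaller $\Re s$ and $s\ne1$ it has to be read as~\eqref{eq:complex}: the constant $-\frac32$ does not occur, and the integral $\kappa_{s-1}^{(p)}$ diverges if $\Re s\le1$.
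\end{remark}

\section{Some Riemann sums}\label{sec:sums}

For a function $g$ on $\R$ and $t>0$ set
\[
S_tg=\frac\pi t\sum_{k\in\Z}g\Big(\frac{\pi k}t\Big),\qquad S_\infty g=\int_\R g(x)\,dx.
\]

\begin{lemma}\label{lem:sums}
Let $K\ge2$ and $\varepsilon>0$. If $g\in C^K(\R)$ satisfies $g(0)=0$ and $|g^{(r)}(x)|\le\varepsilon e^{-|x|}$ for $0\le r\le K$ and $x\in\R$, then
\[
S_tg-[t>1]\,S_\infty g=O\big(\varepsilon\rho(t)^K\big),\qquad t>0.
\]
\end{lemma}

\begin{proof}
For $t\le1$ we have $|S_tg|\le\frac{2\pi\varepsilon}{t}\sum_{k\ge1}e^{-\pi k/t}=O(\varepsilon t^K)$. For $t>1$, Poisson summation gives
\[
S_tg-S_\infty g=\sum_{m\ne0}\int_\R g(x)e^{-2imtx}\,dx,
\]
and $K$ integrations by parts bound the $m$-th term by $2\varepsilon|2mt|^{-K}$.
\end{proof}

For integers $a\ge0$ and $b$, let $\gamma_a(x)=x^ae^{-x^2}$ and
\[
g_{a,b}(x)=
\begin{cases}
\big(\sqrt n\,\sin\frac x{\sqrt n}\big)^a\big(\cos\frac x{\sqrt n}\big)^{2n+b}&\text{if }|x|<\frac\pi2\sqrt n,\\[2pt]
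0&\text{otherwise.}
\end{cases}
\]
Only $b=0$ is needed later; the other values arise on differentiating.

\begin{lemma}\label{lem:gauss}
For fixed $a,r\ge0$ and $b$, and for large $n$, the difference $d_{a,b}=g_{a,b}-\gamma_a$ lies in $C^r(\R)$ and satisfies
\[
d_{a,b}^{(r)}(x)=O\big(n^{-1}e^{-|x|}\big),\qquad x\in\R.
\]
\end{lemma}

\begin{proof}
The smoothness is clear, because the power of the cosine vanishes to order $2n+b>r$ at $\pm\frac\pi2\sqrt n$.

Let $r=0$. If $|x|\ge\frac\pi2\sqrt n$, then $|d_{a,b}(x)|=|\gamma_a(x)|\le n^{-1}|x|^{a+2}e^{-x^2}$. Otherwise put $\theta=x/\sqrt n$ and $m=2n+b$; we may assume that $m>n$. We have $0<\cos\theta\le e^{-\theta^2/2}$ and $e^{-\theta^2/2}-\cos\theta=O(\theta^4)$. By the mean value theorem,
\begin{align*}
\cos^m\theta-e^{-m\theta^2/2}&=O\big(m\theta^4e^{-(m-1)\theta^2/2}\big)=O\big(n^{-1}x^4e^{-x^2/2}\big),\\
e^{-m\theta^2/2}-e^{-x^2}&=O\big(n^{-1}x^2e^{-x^2/2}\big).
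\end{align*}
Moreover, $(\sqrt n\sin\theta)^a=x^a(1+O(x^2/n))$. In both ranges, $|d_{a,b}(x)|$ is therefore at most $n^{-1}e^{-x^2/2}$ times a fixed polynomial in $|x|$, which proves the claim for $r=0$.

Differentiation gives $g_{a,b}'=ag_{a-1,b+1}-(2+\frac bn)g_{a+1,b-1}$ and $\gamma_a'=a\gamma_{a-1}-2\gamma_{a+1}$, where the first terms are absent for $a=0$. Hence
\[
d_{a,b}'=a\,d_{a-1,b+1}-\Big(2+\frac bn\Big)d_{a+1,b-1}-\frac bn\,\gamma_{a+1},
\]
and the lemma follows by induction on $r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:moments}: The moments}\label{sec:moments}

For $0<t\le\infty$ consider the Hankel matrices
\[
A_n(t)=\big(S_tg_{2i+2j+2,0}\big)_{0\le i,j<p},\qquad
A(t)=\big(S_t\gamma_{2i+2j+2}\big)_{0\le i,j<p}.
\]
We show that $A_n$ describes the height (Lemma~\ref{lem:exact}), that $A$ describes $F$ (Lemma~\ref{lem:limit}), and that the two descriptions are close (Lemma~\ref{lem:compare}). The theorem is deduced at the end of the section.

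\begin{lemma}\label{lem:exact}
For all $n,L\in\N$ we have $\det A_n(\infty)>0$ and
\[
\P\{H_{n,p}+2\le L\}=F_n\Big(\frac L{\sqrt n}\Big),
\quad\text{where}\quad
F_n(t)=\frac{\det A_n(t)}{\det A_n(\infty)}.
\]
\end{lemma}

\begin{proof}
Let $N_L$ be the number of watermelons of height at most $L-2$, and put $\theta_k=\pi k/L$. Assume first that $L\ge2p$. Raised by one unit, the paths become walks on the path graph with vertices $1,\dots,L-1$, the $i$-th of which begins and ends at $2i+1$. The adjacency matrix of this graph has the orthonormal eigenvectors $v\mapsto\sqrt{2/L}\,\sin(v\theta_k)$ with eigenvalues $2\cos\theta_k$, for $1\le k<L$.

The Lindstr\"om--Gessel--Viennot lemma~\cite{GV,Lindstrom} states that vertex disjoint families of paths with given endpoints in a finite acyclic digraph are counted by the determinant of the numbers of single paths, provided that no vertex disjoint family joins the endpoints in a permuted order. This applies here, since paths starting at heights of equal parity cannot change their order without meeting. Thus
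\[
N_L=\det_{0\le i,j<p}\left(\frac2L\sum_{k=1}^{L-1}
\sin\big((2i+1)\theta_k\big)\sin\big((2j+1)\theta_k\big)(2\cos\theta_k)^{2n}\right).
\]
The summand has period $L$ in $k$ and vanishes for $k=0$ and $k=L/2$, so we may sum over $|k|<L/2$ instead. Now $\sin((2i+1)\theta)$ is an odd polynomial in $\sin\theta$ of degree exactly $2i+1$. By triangular row and column operations we may therefore replace it with $\sin^{2i+1}\theta$, and likewise for $j$, at the cost of a constant factor. This gives
\begin{equation}\label{eq:hankel}
N_L=c\det_{0\le i,j<p}\left(\frac{\pi n^{i+j+3/2}}L\sum_{|k|<L/2}\sin^{2i+2j+2}\theta_k\,\cos^{2n}\theta_k\right)
=c\det A_n\Big(\frac L{\sqrt n}\Big),
\end{equation}
where $c>0$ depends on $n$ and $p$ but not on $L$.

For $L<2p$ both sides of~\eqref{eq:hankel} vanish. Indeed, the height is at least $2p-2$, and the matrix is a sum of fewer than $p$ matrices of rank one, one for each pair $\pm k$ with $0<k<L/2$.

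Finally, let $L\to\infty$ in~\eqref{eq:hankel}. The Riemann sums converge, so the total number of watermelons is $c\det A_n(\infty)$. Dividing by this number proves the lemma.
\end{proof}

\begin{lemma}\label{lem:limit}
We have $\det A(\infty)>0$ and $F(t)=\det A(t)/\det A(\infty)$. Each of $F(t)-[t>1]$, $F'(t)$ and $F''(t)$ is $O(\rho(t)^K)$ for every $K$.
\end{lemma}

\begin{proof}
The entries of $A(\infty)$ are $\Gamma(i+j+\frac32)$. The quotient $\Gamma(i+j+\frac32)/\Gamma(i+\frac32)$ is a monic polynomial in $i$ of degree $j$, so Vandermonde's formula yields
\[
\det A(\infty)=\prod_{i=0}^{p-1}i!\,\Gamma\big(i+\tfrac32\big)
=\prod_{i=0}^{p-1}\frac{\sqrt\pi\,(2i+1)!}{2^{2i+1}}=\frac{\pi^{p/2}M_p}{4^{p^2}}.
\]
By definition, $S_t\gamma_{2a}=\frac\pi t(-4t^2)^{-a}\vartheta_{2a}(\pi/t^2)$, and hence
\[
\det A(t)=(\pi/t)^p(-4t^2)^{-p^2}T_p(\pi/t^2).
\]
The quotient of the two determinants is the function $F$ of~\eqref{eq:F}.

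Lemma~\ref{lem:sums} gives $A(t)=[t>1]A(\infty)+O(\rho(t)^K)$. So $A(t)$ is bounded, and the estimate for $F$ follows. For the derivatives, let $g=\gamma_{2i+2j+2}$ and let $D$ be the operator $f\mapsto(xf)'$. Differentiating termwise, we find
\[
\frac d{dt}S_tg=-\frac{S_t(Dg)}t,\qquad
\frac{d^2}{dt^2}S_tg=\frac{S_t(Dg)+S_t(D^2g)}{t^2}.
\]
Both $Dg$ and $D^2g$ are polynomials times $e^{-x^2}$, vanish at $0$, and have integral $0$. By Lemma~\ref{lem:sums}, with $K+2$ in place of $K$, the matrices $A'(t)$ and $A''(t)$ are $O(\rho(t)^K)$. The product rule gives the same bound for $F'$ and $F''$.
\end{proof}

\begin{lemma}\label{lem:compare}
For every $K$ we have $F_n(t)=F(t)+O(n^{-1}\rho(t)^K)$, uniformly for $t>0$.
\end{lemma}

\begin{proof}
Put $R_n(t)=A_n(t)-[t>1]A_n(\infty)$ and $R(t)=A(t)-[t>1]A(\infty)$. With $I$ the identity matrix,
\begin{equation}\label{eq:two}
\begin{aligned}
F_n(t)&=\det\big([t>1]I+A_n(\infty)^{-1}R_n(t)\big),\\
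F(t)&=\det\big([t>1]I+A(\infty)^{-1}R(t)\big).
\end{aligned}
\end{equation}
We already know that $R(t)=O(\rho(t)^K)$. By Lemma~\ref{lem:gauss}, the functions $d_{2i+2j+2,0}$ satisfy the hypotheses of Lemma~\ref{lem:sums} with $\varepsilon=O(1/n)$. Therefore
\[
R_n(t)=R(t)+O\big(n^{-1}\rho(t)^K\big)
\quad\text{and}\quad
A_n(\infty)=A(\infty)+O(n^{-1}).
\]
As $A(\infty)$ is invertible, also $A_n(\infty)^{-1}=A(\infty)^{-1}+O(n^{-1})$. The two matrices in~\eqref{eq:two} are thus bounded and differ by $O(n^{-1}\rho(t)^K)$. This proves the lemma, since the determinant is Lipschitz continuous on bounded sets.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:moments}}
By Lemmas~\ref{lem:exact} and~\ref{lem:compare} and the continuity of $F$, the probability $\P\{H_{n,p}+2\le t\sqrt n\}$ tends to $F(t)$ for each $t>0$. Hence $F$ is non-decreasing. By Lemma~\ref{lem:limit}, it is the distribution function of a positive random variable $X$ for which $\mu_s=\E X^s$ exists for all $s\in\C$.

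Fix $s\in\C$ and put $\sigma=\Re s$. For $h\in\Z$ let $\varphi(h)=h^s$ if $h\ge1$, and $\varphi(h)=0$ otherwise. We compare $H_{n,p}$ with
\[
Y=\lceil X\sqrt n\,\rceil-2,
\]
which satisfies $\P\{Y+2\le L\}=F(L/\sqrt n)$. Both for $Z=H_{n,p}$ and for $Z=Y$ we have
\[
\E\varphi(Z)=\sum_{L\ge2}\big(\varphi(L-1)-\varphi(L-2)\big)\,\P\{Z+2>L\}.
\]
Consequently, Lemmas~\ref{lem:exact} and~\ref{lem:compare} with $K>|\sigma|$ show that
\begin{equation}\label{eq:replace}
\E H_{n,p}^s-\E\varphi(Y)
=O\Bigg(\frac1n\sum_{L\ge2}L^{\sigma-1}\rho\Big(\frac L{\sqrt n}\Big)^K\Bigg)
=O\big(n^{\sigma/2-1}\big),
\end{equation}
as one sees by splitting the sum at $L=\sqrt n$.

The function $\psi(y)=\lceil y\rceil-y-\frac12$ has period $1$ and mean $0$, so it has a bounded primitive $\Psi$. Since $\lceil y\rceil-2=y-\frac32+\psi(y)$, we have
\[
\varphi(\lceil y\rceil-2)=y^s-\frac{3s}2y^{s-1}+s\,\psi(y)y^{s-1}+O(y^{\sigma-2}),\qquad y>0.
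\]
For $y\ge4$ this is Taylor's formula. For $y<4$ every term is $O(y^{\sigma-2})$, the left-hand side being zero for $y\le2$. We set $y=X\sqrt n$ and take expectations:
\begin{multline*}
\E\varphi(Y)=\mu_sn^{s/2}-\frac{3s}2\mu_{s-1}n^{(s-1)/2}\\
+s\,n^{(s-1)/2}\int_0^\infty\psi(t\sqrt n)\,t^{s-1}F'(t)\,dt+O\big(n^{\sigma/2-1}\big).
\end{multline*}
By an integration by parts and the bounds for $F'$ and $F''$ in Lemma~\ref{lem:limit}, the integral equals
\[
-\frac1{\sqrt n}\int_0^\infty\Psi(t\sqrt n)\,\big(t^{s-1}F'(t)\big)'\,dt=O\big(n^{-1/2}\big).
\]
Together with~\eqref{eq:replace}, this proves~\eqref{eq:complex}.

It remains to specialise to $s\in\N$. We have $\mu_0=1$, and $\mu_s=s\kappa_s^{(p)}$ for $\Re s>0$ by~\eqref{eq:F} and integration by parts. For $s=1$, the second term of~\eqref{eq:complex} is thus $-\frac32$. For $s\ge2$ it is $-3\binom s2\kappa_{s-1}^{(p)}n^{(s-1)/2}$, and the constant $-\frac32$ is absorbed by the error term. This proves~\eqref{eq:integer}.\qed

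\section{Proof of Theorem~\ref{thm:law}: The limit law}\label{sec:law}

The first assertion is Lemma~\ref{lem:exact} with $L=t\sqrt n$, combined with Lemma~\ref{lem:compare}. For arbitrary $t>0$, the probability does not change when $t$ is replaced by $t'=\lfloor t\sqrt n\rfloor/\sqrt n$. It therefore equals $F(t')+O(1/n)$, where we put $F(0)=0$. Since $F'$ is bounded by Lemma~\ref{lem:limit}, we have $F(t')=F(t)+O(n^{-1/2})$, which gives the second assertion.\qed

\end{document}
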